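\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\C{{\mathbb C}}
\def\sA{{\cal A}}
\def\sE{{\cal E}}
\def\sL{{\cal L}}
\def\al{\alpha}
\def\lam{\lambda}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\norm#1{\Vert #1\Vert}

\begin{document}

\title{The sharp self-improvement exponent and pathological solutions for stable-like operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\al=2s\in(0,2)$, let $\Lambda>1$, and let $\sL$ be the operator associated with the form
$$\sE(u,v)=\frac12\int_{\R^d}\int_{\R^d}A(x,y)(u(y)-u(x))\cdot(v(y)-v(x))\,\frac{dy\,dx}{|x-y|^{d+\al}},$$
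where $u,v$ are $\R^N$-valued and $A$ is measurable and symmetric, with eigenvalues in $[\Lambda^{-1},\Lambda]$. Solutions of $\sL u=f$ are known to be slightly smoother than finite energy requires. We find the exact gain for systems. There is an explicit number $\delta_*=\delta_*(d,\al,\Lambda)$ such that every solution in $H^{s-\delta}$ lies in $H^{s+\delta}$ when $\delta<\delta_*$, and neither exponent can be improved if $N$ is unrestricted. The same number gives the exact rate of stability of the semigroup. For scalar equations we show that $s$ is the critical H\"older exponent: solutions in $C^s$ have locally finite energy, while for $(\al-1)^+<\gamma<s$ a Weierstrass function of class $C^\gamma$ can solve $\sL u=0$ in all of $\R^d$. We also show that $\sL$ need not be essentially self-adjoint on $C_c^\infty$, however close $\Lambda$ is to 1.
\end{abstract}

\section{Introduction}

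The coefficients in a mathematical model are seldom smooth and are never known exactly. This raises two questions about an elliptic operator. How regular are its solutions when nothing is assumed beyond ellipticity, and how much do they change when the coefficients are changed? In this paper we give sharp answers for stable-like systems. We also show that, just below the natural regularity, even a single stable-like equation behaves very badly.

It helps to begin with the equation ${\rm div}(a\nabla u)=0$, where $a(x)$ is symmetric with eigenvalues in $[\Lambda^{-1},\Lambda]$. Meyers \cite{Meyers} proved that the gradient of a weak solution is locally in $L^p$ for some $p>2$, and this was used in \cite{CQHZ} to estimate the effect of a perturbation of $a$ on the semigroup. In the plane the exact range follows from Astala's theorem \cite{Astala,LN}: a solution in $W^{1,q}_{loc}$ with $q>2\Lambda/(\Lambda+1)$ is in $W^{1,p}_{loc}$ for all $p<2\Lambda/(\Lambda-1)$. Both ends are optimal. Below this range lie the pathological solutions of Serrin \cite{Serrin} and of Astala, Faraco, and Sz\'ekelyhidi \cite{AFS}.

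The stable-like operator of order $\al=2s$ is formally
$$\sL u(x)=\int_{\R^d}A(x,y)(u(y)-u(x))\,\frac{dy}{|x-y|^{d+\al}}.$$
For scalar $A$, Bass and Ren \cite{BR} proved that if $u$ is a weak solution of $\sL u=f$ with $f\in L^2$, then
$$\Gamma u(x)=\Big(\int_{\R^d}\frac{|u(y)-u(x)|^2}{|x-y|^{d+\al}}\,dy\Big)^{1/2}$$
is in $L^p$ for some $p>2$. They deduced stability estimates from this. Kuusi, Mingione, and Sire \cite{KMS} then discovered that more is true: $u\in H^{s+\delta}$ for some $\delta>0$, a gain of differentiability with no local counterpart. Other proofs, which also reach solutions lying slightly below $H^s$, were given by Schikorra \cite{Schikorra} and by Auscher, Bortz, Egert, and Saari \cite{ABES}. Examples in which the gain is limited appear in \cite{BDKL}. These works do not identify the best $\delta$.

Our first purpose is to identify it for systems. Let
\begin{equation}\label{m}
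m(t)=\int_{\R^d}\frac{1-\cos h_1}{|h|^{d+2t}}\,dh=\frac{\pi^{d/2}\,\Gamma(1-t)}{t\,4^t\,\Gamma(\frac d2+t)},\qquad 0<t<1,
\end{equation}
where $\Gamma(\cdot)$ is Euler's function. Let $\delta_*$ be the root in $(0,\min(s,1-s))$ of
\begin{equation}\label{delta}
\frac{m(s+\delta_*)\,m(s-\delta_*)}{m(s)^2}=\Big(\frac{\Lambda^2+1}{\Lambda^2-1}\Big)^2.
\end{equation}
For example, $\delta_*=(2\Lambda^2+2)^{-1/2}$ when $d=2$ and $\al=1$. We prove that for $\delta<\delta_*$ every solution in $H^{s-\delta}_{loc}$ is in $H^{s+\delta}_{loc}$ (Theorem \ref{T-meyers}). Our main result is that both ends of this range are optimal, for every $d$, $\al$, and $\Lambda$. Whenever $\delta_*<|\gamma-s|<\min(s,1-s)$, there is a system with ellipticity constant $\Lambda$ and an entire solution for which $|u(x)-u(y)|$ is comparable to $|x-y|^\gamma$ for all $x,y$; see Theorem \ref{T-sharp}.

The same number governs stability. If two kernels differ only for jumps shorter than $r$, then their semigroups differ in norm by at most $c(r^\al/t)^{\delta/s}$ for every $\delta<\delta_*$, and this is false for every $\delta>\delta_*$. See Theorems \ref{T-stab} and \ref{T-stabsharp}.

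Our second purpose is to show that pathological solutions occur already for the scalar operators of \cite{BR}, in every dimension. A bounded entire solution of $\sL u=0$ of class $C^s$ is a weak solution, and hence constant. But for each $\gamma$ with $(\al-1)^+<\gamma<s$ and each large integer $M$, the Weierstrass function
\begin{equation}\label{W}
W(x)=\sum_{k=0}^\infty M^{-\gamma k}\cos(2\pi M^kx_1)
\end{equation}
solves a scalar stable-like equation in $\R^d$ (Theorem \ref{T-W}). So the maximum principle, the Liouville theorem, and the Meyers inequality all fail for H\"older continuous solutions, for exponents arbitrarily close to $s$. With $\gamma$ small this happens for kernels arbitrarily close to a constant. As a consequence, the action of $\sL$ on smooth functions need not determine the semigroup; see Theorem \ref{T-small} and Corollary \ref{C-core}.

The positive half of our results is short. It combines the splitting of the kernel used in \cite{ABES} with the Neumann series of \cite{Meyers}, arranged so that no constant is lost. That such arguments can be sharp for local systems is known from Koshelev's work \cite{Koshelev}. The difficulty is to attain equality in the Cauchy--Schwarz inequality at every pair of points simultaneously. This is done by the screw lines of von Neumann and Schoenberg \cite{vNS}, which we approximate in finite dimensions by reusing coordinates at distant scales, as in \cite{Assouad,Kahane}. No such equality is available for real-valued functions. There we use instead a duality argument, and a construction based on the complex Riesz products of Salem and Zygmund \cite{SZ}.

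The number of components in our extremal systems grows as $|\gamma-s|$ decreases to $\delta_*$. For a fixed $N$, and in particular for $N=1$, we prove only that $\delta_*$ is a lower bound for the gain. We also do not determine the best $p$ for which $\Gamma u\in L^p$.

For related work on regularity for stable-like equations and systems, see \cite{CK}, \cite{DMN}, \cite{Kassmann}, and \cite{MS}. For the martingale problem, see \cite{BT}.

\section{Preliminaries}

The letter $c$ stands for a positive constant that may change from line to line. Throughout, $d\ge1$, $\al\in(0,2)$, $s=\al/2$, and $\sigma=\min(s,1-s)$. We write $H^t$ for the $L^2$ Sobolev space of order $t$ on $\R^d$, $\widehat u$ for the unitary Fourier transform, and $|A|$ for the operator norm of a matrix. Set
$$Du(x,y)=u(y)-u(x),\qquad d\nu_t=\frac{dy\,dx}{|x-y|^{d+2t}},$$
$$\Gamma_tu(x)=\Big(\int_{\R^d}\frac{|Du(x,y)|^2}{|x-y|^{d+2t}}\,dy\Big)^{1/2},$$
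so that $\Gamma u=\Gamma_su$.

For $\Lambda>1$, let $\sA_N(\Lambda)$ be the class of measurable functions $A(x,y)=A(y,x)$ whose values are real symmetric $N\times N$ matrices with eigenvalues in $[\Lambda^{-1},\Lambda]$. The eigenvalue condition is equivalent to
\begin{equation}\label{ell}
|A-bI|\le b\kappa,\qquad\text{where}\quad b=\frac{\Lambda+\Lambda^{-1}}2,\quad\kappa=\frac{\Lambda^2-1}{\Lambda^2+1}.
\end{equation}
For $\R^N$-valued $u$ and $v$ define
\begin{equation}\label{form}
\sE(u,v)=\tfrac12\int A\,Du\cdot Dv\,d\nu_s.
\end{equation}
This is a closed form on $L^2$ with domain $H^s$. Its generator is $\sL$ and its semigroup is $P_t$. When $A=I$ we write $\sE_0$ and $\sL_0$.

Let $\Omega$ be open. Suppose $u\in H^t_{loc}(\Omega)$ for some $t>(\al-1)^+$, and suppose $\int|u|(1+|x|)^{-d-\al}\,dx<\infty$. Then $\sE(u,\phi)$ converges absolutely for $\phi\in C_c^\infty(\Omega)$. We call $u$ a \emph{solution} of $\sL u=f$ in $\Omega$ if $\sE(u,\phi)=-(f,\phi)$ for all such $\phi$. It is a \emph{weak solution} if in addition $u\in H^s_{loc}(\Omega)$.

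Finally, let
$$Q(\theta)=\frac{m(s+\theta)\,m(s-\theta)}{m(s)^2},\qquad|\theta|<\sigma.$$
The elementary facts that we need are gathered in one lemma, which is proved in Section \ref{S-proof}.

\begin{lemma}\label{L-basic}
(1) $Q$ is even and continuous, and increases strictly from $1$ to $\infty$ on $[0,\sigma)$. Hence \eqref{delta} has exactly one root, and $\kappa Q(\theta)^{1/2}<1$ if and only if $|\theta|<\delta_*$.

(2) For $0<t<1$, $u\in H^t$, and $\phi\in C_c^\infty$,
$$\tfrac12\norm{\Gamma_tu}_2^2=m(t)\int|\xi|^{2t}|\widehat u|^2\,d\xi,$$
$$\tfrac12\int D(e^{i\xi\cdot x})\,D\phi\,d\nu_t=m(t)|\xi|^{2t}\int e^{i\xi\cdot x}\phi(x)\,dx.$$

(3) If $0\le\delta<\sigma$ and $p=2d/(d-2\delta)$, then $\norm{\Gamma u}_p\le c\norm{\Gamma_{s+\delta}u}_2$.

(4) If $0\le\delta<\sigma$, $\zeta,\phi\in C_c^\infty$, and $\zeta$ is real-valued, then
$$|\sE(\zeta u,\phi)-\sE(u,\zeta\phi)|\le\Lambda\int\Gamma_{s+\delta}\zeta\,\big(|u|\,\Gamma_{s-\delta}\phi+|\phi|\,\Gamma_{s-\delta}u\big)\,dx$$
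whenever the terms on the left converge absolutely.

(5) For $v,z\in\R^N$ with $v\ne0$ there is a symmetric matrix $S(v,z)$, depending measurably on $(v,z)$, such that $S(v,z)v=z$, $|S(v,z)|=|z|/|v|$, and $S(-v,-z)=S(v,z)$.
\end{lemma}

\section{Meyers inequality}

In this section $A\in\sA_N(\Lambda)$, and no constant depends on $N$. For $\lam>0$ we give $H^t$ the equivalent norm
$$\norm{u}_{t,\lam}^2=\int\big(\lam+b\,m(s)|\xi|^\al\big)^{t/s}|\widehat u(\xi)|^2\,d\xi.$$
The norms $\norm{\cdot}_{t,\lam}$ and $\norm{\cdot}_{-t,\lam}$ are dual to each other.

\begin{proposition}\label{P-iso}
Let $|\theta|<\delta_*$ and $\lam>0$. The form $\sE$ is bounded on $H^{s+\theta}\times H^{s-\theta}$, the resulting operator $\lam-\sL:H^{s+\theta}\to H^{\theta-s}$ is a bijection, and
\begin{equation}\label{iso}
\norm{u}_{s+\theta,\lam}\le\frac{\norm{(\lam-\sL)u}_{\theta-s,\lam}}{1-\kappa Q(\theta)^{1/2}},\qquad u\in H^{s+\theta}.
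\end{equation}
\end{proposition}

\begin{proof}
The operator $\lam-b\sL_0$ has symbol $\lam+b\,m(s)|\xi|^\al$, so it is an isometry from $H^{s+\theta}$ onto $H^{\theta-s}$ for these norms. By \eqref{ell}, the Cauchy--Schwarz inequality, and Lemma \ref{L-basic}(2),
\begin{align*}
|\sE(u,v)-b\,\sE_0(u,v)|&\le\tfrac12b\kappa\int|Du|\,|Dv|\,d\nu_s\\
&\le\tfrac12b\kappa\,\norm{\Gamma_{s+\theta}u}_2\norm{\Gamma_{s-\theta}v}_2\\
&\le\kappa Q(\theta)^{1/2}\norm{u}_{s+\theta,\lam}\norm{v}_{s-\theta,\lam}.
\end{align*}
Thus $\lam-\sL$ differs from a surjective isometry by an operator of norm at most $\kappa Q(\theta)^{1/2}<1$, and the Neumann series converges.
\end{proof}

\begin{theorem}\label{T-meyers}
Let $0\le\delta<\delta_*$ and $p=2d/(d-2\delta)$.

(1) If $f\in L^2$ and $u\in H^{s-\delta}$ is a solution of $\sL u=f$ in $\R^d$, then
$$\norm{u}_{H^{s+\delta}}+\norm{\Gamma u}_p\le c\,(\norm{f}_2+\norm{u}_2),$$
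where $c$ depends only on $d,\al,\Lambda$, and $\delta$.

(2) If $f\in L^2_{loc}(\Omega)$ and $u\in H^{s-\delta}_{loc}(\Omega)$ is a solution of $\sL u=f$ in $\Omega$, then $u\in H^{s+\delta}_{loc}(\Omega)$.
\end{theorem}

\begin{proof}
Suppose $u\in H^{s-\delta}$ and $(1-\sL)u\in H^{\delta-s}$. Proposition \ref{P-iso} with $\theta=\delta$ gives $w\in H^{s+\delta}$ with $(1-\sL)w=(1-\sL)u$. The same proposition with $\theta=-\delta$ shows that $w=u$. Since $L^2\subset H^{\delta-s}$, part (1) follows from \eqref{iso} and Lemma \ref{L-basic}(3).

For (2), take $\zeta,\wt\zeta\in C_c^\infty(\Omega)$ with $\wt\zeta=1$ near the support of $\zeta$. Put $w=\wt\zeta u\in H^{s-\delta}$, and let $\phi\in C_c^\infty(\R^d)$. The function $u-w$ vanishes near the support of $\zeta$ and is integrable against $(1+|x|)^{-d-\al}$, so $|\sE(u-w,\zeta\phi)|\le c\norm{\phi}_2$. The equation then gives $|\sE(w,\zeta\phi)|\le c\norm{\phi}_2$. Since $\Gamma_{s+\delta}\zeta$ is bounded and $\zeta w=\zeta u$, Lemma \ref{L-basic}(4) yields
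$$|\sE(\zeta u,\phi)|\le c\norm{\phi}_{H^{s-\delta}}.$$
Hence $(1-\sL)(\zeta u)\in H^{\delta-s}$, and $\zeta u\in H^{s+\delta}$ by the first paragraph.
\end{proof}

\begin{remark}
If $d=2$ and $\al=1$, then \eqref{m} gives $Q(\theta)=(1-4\theta^2)^{-2}$, whence the value of $\delta_*$ stated in the introduction. Since $m$ has simple poles at $0$ and $1$, the ratio $\delta_*/\sigma$ tends to $2\Lambda/(\Lambda^2+1)$ as $\al\to0$ and as $\al\to2$. Together with the next section, this gives the exact rate at which the gain of differentiability for systems disappears in the local limit.
\end{remark}

\section{Sharpness of the exponent}

To make the proof of Proposition \ref{P-iso} sharp, we need two functions that are related by a power of the Laplacian and whose increments have moduli proportional to powers of $|x-y|$. For $M>1$, $0<t<1$, and $\xi\ne0$, let
\begin{equation}\label{U}
U_t(x,\xi)=\sum_{k\in\Z}|M^k\xi|^{-t}\big(e^{iM^k\xi\cdot x}-1\big).
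\end{equation}

\begin{lemma}\label{L-helix}
Let $\gamma,\gamma'\in(0,1)$ and $\eps>0$. There exist $M>1$, nonzero points $\xi_1,\dots,\xi_n$, and weights $w_1,\dots,w_n>0$ such that, for both $t=\gamma$ and $t=\gamma'$, the map
$$u_t(x)=\big(w_j^{1/2}\,U_t(x,\xi_j)\big)_{j=1}^n\in\C^n$$
satisfies
$$1-\eps\le\frac{|u_t(y)-u_t(x)|^2}{2m(t)|x-y|^{2t}}\le1+\eps,\qquad x\ne y.$$
\end{lemma}

\begin{proof}
Let $a(h,\xi)=|\xi|^{-t}|e^{i\xi\cdot h}-1|$ and $\beta=\min(t,1-t)$. Then
\begin{equation}\label{a}
a(h,\xi)\le2|h|^t\exp\big(-\beta\,\big|\log(|\xi||h|)\big|\big).
\end{equation}
Define
$$g(h,\xi)=\sum_ka(h,M^k\xi)^2,\qquad e(h,\xi)=\sum_{k\ne l}a(h,M^k\xi)\,a(h,M^l\xi).$$
By \eqref{a} these series converge locally uniformly, so $g$ and $e$ are continuous for $h,\xi\ne0$. Both are multiplied by $M^{2t}$ when $h$ is replaced by $Mh$. Expanding the square shows that for every $x$,
\begin{equation}\label{cross}
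\big|\,|U_t(x+h,\xi)-U_t(x,\xi)|^2-g(h,\xi)\big|\le e(h,\xi).
\end{equation}

Integrate over the annulus $K=\{1\le|\xi|\le M\}$ with respect to the dilation invariant measure $|\xi|^{-d}\,d\xi$. We get
$$\int_Kg(h,\xi)\,\frac{d\xi}{|\xi|^d}=\int_{\R^d}\frac{|e^{i\xi\cdot h}-1|^2}{|\xi|^{d+2t}}\,d\xi=2m(t)|h|^{2t},$$
and, using \eqref{a},
\begin{align*}
\int_Ke(h,\xi)\,\frac{d\xi}{|\xi|^d}&=2\sum_{l\ge1}\int_{\R^d}a(h,\xi)\,a(h,M^l\xi)\,\frac{d\xi}{|\xi|^d}\\
&\le c|h|^{2t}\sum_{l\ge1}(1+l\log M)M^{-\beta l},
\end{align*}
where $c$ does not depend on $M$. Fix $M$ so large that the last expression is at most $\eps m(t)|h|^{2t}$ for both values of $t$.

Now partition $K$ into finitely many sets of small diameter and positive measure. Let $\xi_j$ be a point of the $j$th set, and let $w_j$ be its measure with respect to $|\xi|^{-d}\,d\xi$. If the partition is fine enough, then by uniform continuity $\sum_jw_jg(h,\xi_j)$ and $\sum_jw_je(h,\xi_j)$ differ from the corresponding integrals by at most $\frac12\eps m(t)|h|^{2t}$, for $1\le|h|\le M$ and both values of $t$. By scaling the same holds for all $h\ne0$. Multiply \eqref{cross} at $\xi_j$ by $w_j$ and sum to finish the proof.
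\end{proof}

\begin{theorem}\label{T-sharp}
Suppose $\delta_*<|\gamma-s|<\sigma$. There exist $N$, a kernel $A\in\sA_N(\Lambda)$, and a solution $u$ of $\sL u=0$ in $\R^d$ such that
\begin{equation}\label{snow}
c^{-1}|x-y|^\gamma\le|u(x)-u(y)|\le c|x-y|^\gamma,\qquad x,y\in\R^d.
\end{equation}
Consequently, for every $\delta\in(\delta_*,\sigma)$ and suitable $N$, there is a weak solution that is not in $H^{s+\delta}$ on any ball, and there is a solution in $H^{s-\delta}_{loc}$ that is not in $H^s$ on any ball.
\end{theorem}

\begin{proof}
Let $\gamma'=\al-\gamma$. Both $\gamma$ and $\gamma'$ lie in $(0,1)$, and $\al-1<\gamma<\al$. By Lemma \ref{L-basic}(1) we can choose $\eps\in(0,1)$ so that
$$\kappa_1:=\Big(\frac{1+\eps}{1-\eps}\Big)^{1/2}Q(\gamma-s)^{-1/2}<\kappa.$$
Let $u=u_\gamma$ and $v=u_{\gamma'}$ be given by Lemma \ref{L-helix}, and identify $\C^n$ with $\R^N$, where $N=2n$. Then \eqref{snow} holds.

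We claim that for all $\phi\in C_c^\infty$,
\begin{equation}\label{conj}
\frac1{m(s)}\int Du\cdot D\phi\,d\nu_s=\frac1{m(\gamma')}\int Dv\cdot D\phi\,d\nu_{\gamma'}.
\end{equation}
Consider the terms of $u$ and $v$ with a given frequency $\xi$. By Lemma \ref{L-basic}(2), they contribute to the two sides the same quantity multiplied by $|\xi|^{-\gamma}|\xi|^{2s}$ and by $|\xi|^{-\gamma'}|\xi|^{2\gamma'}$, respectively. Both factors equal $|\xi|^{\gamma'}$. We may integrate term by term, because by \eqref{a} the integrals of the sums of absolute values on both sides are at most
$$c\int|h|^{\gamma-d-\al}\min(|h|,1)\,dh<\infty.$$
This proves \eqref{conj}.

Define
\begin{equation}\label{Z}
Z(x,y)=-b\,\frac{m(s)}{m(\gamma')}\,|x-y|^{\gamma-\gamma'}\,Dv(x,y).
\end{equation}
Since $\gamma-\gamma'=2s-2\gamma'$, identity \eqref{conj} says that
\begin{equation}\label{flux}
\int(b\,Du+Z)\cdot D\phi\,d\nu_s=0.
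\end{equation}
By Lemma \ref{L-helix}, for all $x\ne y$,
\begin{equation}\label{ratio}
\frac{|Z|}{|Du|}\le b\,\frac{m(s)}{m(\gamma')}\Big(\frac{(1+\eps)\,m(\gamma')}{(1-\eps)\,m(\gamma)}\Big)^{1/2}=b\kappa_1.
\end{equation}
Set $A=bI+S(Du,Z)$, with $S$ as in Lemma \ref{L-basic}(5). Both $Du$ and $Z$ change sign when $x$ and $y$ are exchanged, so $A(x,y)=A(y,x)$. By \eqref{ratio} and \eqref{ell}, $A\in\sA_N(\Lambda)$. Finally $A\,Du=b\,Du+Z$, so \eqref{flux} is the equation $\sL u=0$.

By \eqref{snow}, $u$ is in $H^t$ on a given ball if and only if $t<\gamma$. The last assertions follow by taking $\gamma=s\pm\theta$ with $\delta_*<\theta<\delta$.
\end{proof}

\section{Strong stability}

Let $A,\wt A\in\sA_N(\Lambda)$. Objects associated with $\wt A$ carry a tilde, and $\norm{\cdot}$ without a subscript is the operator norm on $L^2$. We measure the perturbation in two ways, by
$$\Delta_\delta=\sup_{x,y}|x-y|^{2\delta}|A(x,y)-\wt A(x,y)|$$
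and, as in \cite{BR}, by the function $G(x)=\sup_y|A(x,y)-\wt A(x,y)|$. The suprema are essential suprema. Notice that $\Delta_\delta$ can be small even when the kernels are far apart near the diagonal.

\begin{theorem}\label{T-stab}
Let $0<\delta<\delta_*$. There exists $c$ depending only on $d,\al,\Lambda$, and $\delta$ such that for all $t>0$,
$$\norm{P_t-\wt P_t}\le c\,t^{-\delta/s}\min\big(\Delta_\delta,\ \norm{G}_{d/(2\delta)}\big).$$
\end{theorem}

\begin{proof}
Let $f\in L^2$ and $\lam=1/\tau$. By the spectral theorem, $\norm{(\lam-\sL)P_\tau f}_2\le2\lam\norm{f}_2$. Hence $P_\tau f\in H^{s+\delta}$ by Theorem \ref{T-meyers}. Since $\delta<s$, we have $\norm{\cdot}_{\delta-s,\lam}\le\lam^{(\delta-s)/\al}\norm{\cdot}_2$, and \eqref{iso} gives
\begin{equation}\label{smooth}
\norm{\Gamma_{s+\delta}P_\tau f}_2\le c\,\tau^{-(s+\delta)/\al}\norm{f}_2.
\end{equation}
The same holds for $\wt P_\tau$.

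For $u,v\in H^{s+\delta}$, the Cauchy--Schwarz inequality gives
$$|(\wt\sE-\sE)(u,v)|\le\Delta_\delta\,\norm{\Gamma_{s+\delta}u}_2\norm{\Gamma_{s+\delta}v}_2.$$
We also have $|(\wt\sE-\sE)(u,v)|\le\int G\,\Gamma u\,\Gamma v\,dx$. By H\"older's inequality and Lemma \ref{L-basic}(3), the previous bound therefore holds with $c\norm{G}_{d/(2\delta)}$ in place of $\Delta_\delta$. Differentiating $(P_\tau f,\wt P_{t-\tau}g)$ in $\tau$ yields
$$((P_t-\wt P_t)f,g)=\int_0^t(\wt\sE-\sE)(P_\tau f,\wt P_{t-\tau}g)\,d\tau.$$
It remains to insert \eqref{smooth} and to observe that
$$\int_0^t(\tau(t-\tau))^{-(s+\delta)/\al}\,d\tau=c\,t^{-\delta/s},$$
the integral being finite because $\delta<s$.
\end{proof}

The bound is linear in $G$, whereas the one in \cite{BR} involves the square root of a norm of $G$. We now show that the range of $\delta$ in the bound by $\Delta_\delta$ cannot be enlarged.

\begin{theorem}\label{T-stabsharp}
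If $\delta>\delta_*$, there exists $N$ for which no inequality of the form $\norm{P_t-\wt P_t}\le c\,t^{-\delta/s}\Delta_\delta$ holds for all $t>0$ and all $A,\wt A\in\sA_N(\Lambda)$.
\end{theorem}

\begin{proof}
Choose $\delta_*<\theta<\delta'<\min(\delta,\sigma)$ and let $\gamma=s+\theta$. We first need a bounded version of the solution in Theorem \ref{T-sharp}. Define $u^+$ and $v^+$ as $u$ and $v$ were defined there, but keep only the terms with $k\ge0$ in \eqref{U}. Define $Z^+$ from $v^+$ by \eqref{Z}. The functions $u^+$, $v^+$, and $\Gamma u^+$ are bounded. Identity \eqref{flux} holds for $u^+$ and $Z^+$, since it was proved term by term.

The differences $u-u^+$ and $v-v^+$ are Lipschitz. So by \eqref{snow} and \eqref{ratio} there exist $r_0\in(0,1)$ and $\kappa_2<\kappa$ such that
$$|Du^+|\ge c|x-y|^\gamma\quad\text{and}\quad|Z^+|\le b\kappa_2|Du^+|\qquad\text{if }|x-y|\le r_0.$$
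Let $A=bI+S(Du^+,Z^+)$ if $|x-y|\le r_0$, and let $A=bI$ otherwise. Then $A\in\sA_N(\Lambda)$ and $A\ge(\Lambda^{-1}+c)I$. By \eqref{flux},
$$\sE(u^+,\phi)=-\tfrac12\int_{|x-y|>r_0}Z^+\cdot D\phi\,d\nu_s.$$
Since $|Z^+|\le c|x-y|^{2s-2\gamma'}$, it follows that $\sL u^+$ is a bounded function.

For $r<r_0$, let $\wt A=\Lambda^{-1}I$ if $|x-y|<r$, and let $\wt A=A$ otherwise. Put $V=(1-\sL)^{-1}$ and $\wt V=(1-\wt\sL)^{-1}$. We have
$$(f,\wt Vf)=\sup_{w\in H^s}\big[2(f,w)-\wt\sE(w,w)-(w,w)\big].$$
Taking $w=Vf$ gives
\begin{equation}\label{var}
(f,(\wt V-V)f)\ge(\sE-\wt\sE)(Vf,Vf)\ge c\int_{|x-y|<r}|D(Vf)|^2\,d\nu_s.
\end{equation}

Let $\zeta\in C_c^\infty$ equal 1 on the ball of radius 2 about the origin. For $R\ge1$ let $\zeta_R=\zeta(\cdot/R)$ and $f=\zeta_R(u^+-\sL u^+)$, so that $\norm{f}_2^2\le cR^d$. The function $w=\zeta_Ru^+-Vf\in H^s$ satisfies
$$\sE(w,\phi)+(w,\phi)=\sE(\zeta_Ru^+,\phi)-\sE(u^+,\zeta_R\phi).$$
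By Lemma \ref{L-basic}(4), used with $\delta=0$,
$$\norm{w}_{H^s}\le c\norm{\Gamma\zeta_R}_2=cR^{d/2-s}.$$
The last integral in \eqref{var} is therefore at least $c_1R^dr^{2\theta}-c_2R^{d-\al}$. Dividing by $R^d$ and letting $R\to\infty$, we obtain
\begin{equation}\label{low}
\norm{\wt V-V}\ge c\,r^{2\theta},
\end{equation}
where $c$ does not depend on $r$.

On the other hand, $\Delta_\delta\le cr^{2\delta}$ and $\norm{P_t-\wt P_t}\le2$. The inequality in the statement would thus give $\norm{P_t-\wt P_t}\le c(r^\al/t)^{\delta'/s}$. Integrating against $e^{-t}\,dt$ gives $\norm{\wt V-V}\le cr^{2\delta'}$, which contradicts \eqref{low} for small $r$.
\end{proof}

\section{Pathological solutions of scalar equations}

From now on $N=1$. A bounded solution of $\sL u=0$ in $\R^d$ that is H\"older continuous of order $s$ lies in $H^{s-\delta}_{loc}$ for every $\delta>0$, so it is a weak solution by Theorem \ref{T-meyers}. It is then constant, as one sees by applying the H\"older estimate of \cite{Kassmann} on large balls. We show that $s$ cannot be replaced by a smaller exponent that is independent of $\Lambda$.

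The function $W$ in \eqref{W} is periodic and H\"older continuous of order $\gamma$. Its Fourier coefficients show that it is not in $H^s_{loc}$ when $\gamma<s$.

First let $d=1$. Let $Y$ be the quotient of $\R^2$ by the translation $(x,y)\mapsto(x+1,y+1)$, and let $\nu$ be the measure that $\nu_s$ induces on $Y$. The next lemma says that the increments of a smooth function can never be well aligned with those of $W$.

\begin{lemma}\label{L-align}
Suppose $(\al-1)^+<\gamma<s$ and $M$ is a sufficiently large integer. There exists $c_1$ such that for every smooth $\phi$ of period 1,
$$\int_Y|DW\,D\phi|\,d\nu\le c_1\int_Y(DW\,D\phi)^-\,d\nu.$$
\end{lemma}

\begin{proof}
Constants that depend on $M$ are written $c_M$. Let $r_k=M^{-k}$ and
$$\omega_k=\sup_{|h|\le r_k}\int_0^1|\phi(x+h)-\phi(x)|\,dx,\qquad\Sigma=\sum_{k\ge0}r_k^{\gamma-\al}\omega_k.$$
The sum is finite, since $\omega_k\le\norm{\phi'}_\infty r_k$ and $1+\gamma>\al$. We have $|DW|\le c_M\min(|x-y|,1)^\gamma$, and by periodicity $\omega_0$ controls shifts of all sizes. Hence the left hand side in the lemma is at most $c_M\Sigma$.

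Let $F=(DW\,D\phi)^-$, and let $n_k$ be the integral of $F$ with respect to $\nu$ over the set $\{r_{k+1}/6\le|x-y|\le r_k\}$. For $M>6$ we have $\sum_kn_k\le2\int F\,d\nu$. We will prove that
\begin{equation}\label{step}
\omega_k\le c_0M^\gamma\omega_{k+1}+c_Mr_k^{\al-\gamma}n_k,
\end{equation}
where $c_0$ is an absolute constant. Multiplying by $r_k^{\gamma-\al}$ and summing then gives
$$\Sigma\le c_0M^{2\gamma-\al}\,\Sigma+2c_M\int F\,d\nu.$$
Since $2\gamma<\al$, the first term on the right can be absorbed when $M$ is large, and the lemma follows.

To prove \eqref{step}, write $r=r_{k+1}$ and $I_i=[ir,(i+1)r)$. Let $I_i^\pm$ be the part of $I_i$ where $\pm\cos(2\pi x/r)\ge\frac12$. Each of these sets has measure $r/3$. Let $J=\lfloor M^{1-\gamma}/200\rfloor$, and assume $J\ge1$ and $M^\gamma\ge16$.

Suppose $|i-j|\le J$, $x\in I_i^-$, and $y\in I_j^+$. Then
$$r/6\le|x-y|\le M^{1-\gamma}r/100\le r_k.$$
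In passing from $x$ to $y$, the term of $W$ with index $k+1$ increases by at least $r^\gamma$. The sum of the earlier terms has Lipschitz constant at most $4\pi M^{(1-\gamma)k}$, so it changes by at most $r^\gamma/4$. The later terms change by at most $4M^{-\gamma}r^\gamma\le r^\gamma/4$ in total. Therefore $W(y)-W(x)\ge r^\gamma/2$, and so
\begin{equation}\label{onesided}
\phi(x)-\phi(y)\le2r^{-\gamma}F(x,y).
\end{equation}

Let $\phi_i$ be the mean of $\phi$ over $I_i$, and let $e_i=\int_{I_i}|\phi-\phi_i|$. The mean of $\phi$ over $I_i^\pm$ is within $3e_i/r$ of $\phi_i$. Averaging \eqref{onesided} gives
\begin{equation}\label{means}
r(\phi_i-\phi_j)\le3e_i+3e_j+18r^{-1-\gamma}\int_{I_i^-}\int_{I_j^+}F\,dy\,dx.
\end{equation}
The same inequality holds with $i$ and $j$ exchanged, so we have a bound on $|\phi_i-\phi_j|$. Summing over the intervals in one period, we also have
$$\sum_ie_i\le\frac1r\sum_i\int_{I_i}\int_{I_i}|D\phi|\,dy\,dx\le2\omega_{k+1}.$$
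Thus for $1\le l\le J$, by \eqref{means},
\begin{align*}
\int_0^1|\phi(x+lr)-\phi(x)|\,dx&\le\sum_i\big(e_i+e_{i+l}+r|\phi_i-\phi_{i+l}|\big)\\
&\le16\,\omega_{k+1}+18r^{-1-\gamma}r_k^{1+\al}n_k.
\end{align*}
Any $h$ with $|h|\le r_k=Mr$ is the sum of one number of modulus at most $r$ and at most $M/J+1\le401M^\gamma$ numbers of the form $\pm lr$ with $1\le l\le J$. The triangle inequality now gives \eqref{step}.
\end{proof}

\begin{theorem}\label{T-W}
Let $d\ge1$ and $(\al-1)^+<\gamma<s$. For every sufficiently large integer $M$ there exist $\Lambda$ and $A\in\sA_1(\Lambda)$ such that the function $W$ in \eqref{W} is a solution of $\sL W=0$ in $\R^d$.
\end{theorem}

\begin{proof}
Suppose first that $d=1$. The functions $g=DW\,D\phi$, with $\phi$ smooth and of period 1, form a subspace of $L^1(\nu)$. By Lemma \ref{L-align} applied to $-\phi$, the linear functional $g\mapsto-\int g\,d\nu$ is bounded above on this subspace by the sublinear functional $c_1\int g^+\,d\nu$. By the Hahn--Banach theorem it extends to $L^1(\nu)$ with the same bound. The extension has the form $\int Bg\,d\nu$, and the bound forces $0\le B\le c_1$. Therefore
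$$\int_Y(1+B)\,DW\,D\phi\,d\nu=0.$$
Both $\nu$ and $DW\,D\phi$ are symmetric in $x$ and $y$, so we may replace $1+B$ by
$$a(x,y)=1+\tfrac12(B(x,y)+B(y,x)).$$
Given $\phi\in C_c^\infty(\R)$, apply this identity to $\sum_{j\in\Z}\phi(\cdot+j)$. We get $\sE(W,\phi)=0$ for the kernel $a$, which lies in $\sA_1(1+c_1)$.

For $d\ge2$, let $A(x,y)=a(x_1,y_1)$. In the absolutely convergent integral $\sE(W,\phi)$, put $y=x+h$ and integrate first in $x_2,\dots,x_d$ and then in $h_2,\dots,h_d$. The result is a constant times the one-dimensional form evaluated at $W$ and $\int\phi\,dx_2\cdots dx_d$, which is zero.
\end{proof}

Theorem \ref{T-meyers} forces $\Lambda\to\infty$ as $\gamma\to s$. At the other extreme, we now show that pathological solutions exist for every $\Lambda>1$. The kernel will be explicit, and $\sL\phi$ will be a continuous function for smooth $\phi$ even when $\al\ge1$. The equation can therefore be written with the whole operator acting on the test function.

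\begin{theorem}\label{T-small}
Let $M=10$ and $\gamma=1/n$, where $n$ is a sufficiently large integer. There is a symmetric scalar kernel with $|A-1|\le c\sqrt\gamma$, where $c$ depends only on $d$ and $\al$, that has the following property. Every $\phi\in C_c^\infty$ is in the domain of $\sL$, the function $\sL\phi$ is bounded, continuous, and integrable, and $(W,\sL\phi)=0$.
\end{theorem}

\begin{proof}
Let $\lam_k=2\pi10^k$ and $a_k=10^{-k/n}$, so that $W=\sum_{k\ge0}a_k\cos\lam_kx_1$. Let
$$f_k=\sL_0(a_k\cos\lam_kx_1)=-m(s)\lam_k^\al a_k\cos\lam_kx_1.$$
We write $\langle\cdot\rangle$ for the mean over a period. Define
$$\psi_k={\rm Im}\prod_{l=k+1}^{k+n}\big(1+in^{-1/2}\cos\lam_lx_1\big).$$
Then $|\psi_k|\le(1+1/n)^{n/2}\le2$, and the frequencies of $\psi_k$ are nonzero multiples of $\lam_{k+1}$. The sums $\sum_l\epsilon_l\lam_l$ with $\epsilon_l\in\{0,\pm1\}$ are distinct, so
$$\langle\psi_kW\rangle=\tfrac12n^{-1/2}\sum_{l=k+1}^{k+n}a_l\ge\tfrac1{20}n^{1/2}a_k.$$
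Put $\chi_k=\psi_k/\langle\psi_kW\rangle$ and $\beta_k=\langle f_kW\rangle$. Then
\begin{equation}\label{sizes}
|\chi_k|\le cn^{-1/2}a_k^{-1},\qquad|f_k|\le c\lam_k^\al a_k,\qquad|\beta_k|\le c\lam_k^\al a_k^2.
\end{equation}

Let $\eta$ be a real, even Schwartz function on $\R^d$ with integral 1 whose Fourier transform is supported in $\{|\xi|\le\frac14\}$. Let $\eta_k(x)=\lam_k^d\eta(\lam_kx)$. Every nonzero frequency of $\chi_k$, $f_k$, $\chi_kW$, and $f_kW$ has modulus at least $\lam_k/2$. Hence
\begin{equation}\label{filter}
\eta_k*(\chi_kW)=1,\qquad\eta_k*(f_kW)=\beta_k,
\end{equation}
and $\eta_k*(\chi_k\ell)=\eta_k*(f_k\ell)=0$ for every affine function $\ell$. Let $T_k$ be the integral operator with the symmetric kernel
$$t_k(x,y)=\big[f_k(x)\chi_k(y)+\chi_k(x)f_k(y)-\beta_k\chi_k(x)\chi_k(y)\big]\eta_k(x-y).$$
Then $T_k$ annihilates affine functions, and $T_kW=f_k$ by \eqref{filter}. By \eqref{sizes},
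$$|t_k(x,y)|\le cn^{-1/2}\lam_k^\al|\eta_k(x-y)|.$$

Define
$$A(x,y)=1-|x-y|^{d+\al}\sum_{k\ge0}t_k(x,y).$$
Since $\sum_k|\lam_kh|^{d+\al}|\eta(\lam_kh)|$ is a bounded function of $h$, we have $|A-1|\le cn^{-1/2}$.

Let $\phi\in C_c^\infty$. Subtracting the first order Taylor polynomial of $\phi$ at $x$, we see that $\norm{T_k\phi}_q\le c\lam_k^{\al-2}\norm{\nabla^2\phi}_q$ for $1\le q\le\infty$. Since $t_k$ is symmetric and $T_k1=0$,
$$\tfrac12\iint t_k\,D\phi\,Dv\,dy\,dx=-(T_k\phi,v),\qquad v\in H^s.$$
It follows that $\phi$ is in the domain of $\sL$ and that
\begin{equation}\label{gen}
\sL\phi=\sL_0\phi-\sum_kT_k\phi,
\end{equation}
where the series converges uniformly and in $L^1$. Finally,
$$(W,\sL\phi)=\sum_k(f_k,\phi)-\sum_k(T_kW,\phi)=0.$$
\end{proof}

\begin{remark}
When $\al<1$, the function $W$ in Theorem \ref{T-small} is also a solution in the sense of Section 2. In this case \eqref{delta} shows that $s-\delta_*$ is of order $(\Lambda-1)^2$ as $\Lambda\to1$. So by Theorem \ref{T-meyers}, the bound $c\sqrt\gamma$ is best possible up to the constant.
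\end{remark}

\begin{corollary}\label{C-core}
Let $d\ge1$, $\al\in(0,2)$, and $\Lambda>1$. There exists $A\in\sA_1(\Lambda)$ such that $C_c^\infty$ is contained in the domain of $\sL$ and the following hold.

(1) The restriction of $\sL$ to $C_c^\infty$ is not essentially self-adjoint in $L^2(\R^d)$.

(2) On the torus $\T^d=\R^d/\Z^d$, the martingale problem for $(\sL,C^\infty(\T^d))$ has a stationary solution whose marginal distribution is not uniform. In particular, the process given by the Dirichlet form is not the only solution.
\end{corollary}

\begin{proof}
Take the kernel of Theorem \ref{T-small}, with $n$ so large that $A\in\sA_1(\Lambda)$ and $\gamma<s$.

(1) For $\zeta,\phi\in C_c^\infty$, formula \eqref{gen} gives
$$\sL(\zeta\phi)=\zeta\sL\phi+\phi\sL\zeta+\int A\,D\zeta\,D\phi\,\frac{dy}{|x-y|^{d+\al}}.$$
Pair this with $W$. Since $W$ is bounded and $(W,\sL(\zeta\phi))=0$, we get $|(\zeta W,\sL\phi)|\le c\norm{\phi}_{H^s}$, where $c$ depends on $\zeta$. So there exists $w\in H^s$ with
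$$\sE(w,\phi)+(w,\phi)=(\zeta W,\phi-\sL\phi),\qquad\phi\in C_c^\infty.$$
Then $\zeta W-w$ is orthogonal to $(1-\sL)C_c^\infty$. If $\zeta=1$ on a large ball, then $\zeta W\notin H^s$, and hence $\zeta W-w\ne0$. Thus $(1-\sL)C_c^\infty$ is not dense in $L^2$.

(2) Formula \eqref{gen} defines an operator from $C^\infty(\T^d)$ to $C(\T^d)$. At a point $x$ where $\phi$ attains its maximum, it reduces to the absolutely convergent integral $\int A\,D\phi\,|x-y|^{-d-\al}\,dy$, which is nonpositive. Let $\rho=1+\eps W$, where $\eps>0$ is so small that $\rho>0$. The computation at the end of the proof of Theorem \ref{T-small} shows that $\int_{\T^d}\rho\,\sL\phi=0$ for all $\phi\in C^\infty(\T^d)$.

We now apply Echeverr\'ia's theorem \cite[Theorem 4.9.17]{EK}. It concerns an operator on the continuous functions on a compact metric space that is defined on a dense algebra and satisfies the positive maximum principle. It says that every probability measure annihilating the range of such an operator is the marginal of a stationary solution of the martingale problem. This gives a stationary solution with marginal $\rho\,dx$.

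The periodic version of \eqref{form} is a regular Dirichlet form on $L^2(\T^d)$ with a spectral gap, and its generator extends $\sL$. The associated process, started from $\rho\,dx$, also solves the martingale problem. Its distribution at time $t$ converges to the uniform one, so it is a different solution.
\end{proof}

\section{Proof of Lemma \ref{L-basic}}\label{S-proof}

\begin{proof}
(1) By H\"older's inequality and the integral in \eqref{m}, $\log m$ is strictly convex. Hence $\log Q$ is even and strictly convex, and it vanishes at 0. The explicit formula in \eqref{m}, which is the reciprocal of the usual normalizing constant of the fractional Laplacian, shows that $m(t)\to\infty$ as $t\to0$ and as $t\to1$. Since $m$ is bounded below by a positive constant, $Q(\theta)\to\infty$ as $\theta\to\sigma$.

(2) Put $y=x+h$ and integrate first in $x$, using Plancherel's theorem for the first identity. In both cases this produces the factor $2-2\cos(\xi\cdot h)$. The remaining integral is
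$$\int(1-\cos(\xi\cdot h))\,|h|^{-d-2t}\,dh=m(t)|\xi|^{2t}.$$

(3) Since $p\ge2$, Minkowski's inequality gives
$$\norm{\Gamma u}_p^2\le\sum_{j=1}^N\int\norm{u_j(\cdot+h)-u_j}_p^2\,\frac{dh}{|h|^{d+2s}}.$$
The $j$th term is the square of the seminorm of $u_j$ in the Besov space $B^s_{p,2}$. Because $\delta=d/2-d/p$, the space $H^{s+\delta}=B^{s+\delta}_{2,2}$ embeds in $B^s_{p,2}$; see \cite[Theorem 6.5.1]{BL}. Applying this embedding to $u_j(Rx)$ and letting $R\to\infty$ removes the $L^2$ norm, and bounds the $j$th term by $c\norm{\Gamma_{s+\delta}u_j}_2^2$. Now sum over $j$.

(4) We have $D(\zeta u)=\zeta(y)Du+u(x)D\zeta$, and similarly for $\zeta\phi$. Therefore
$$\sE(\zeta u,\phi)-\sE(u,\zeta\phi)=\tfrac12\int D\zeta\,\big[A\,u(x)\cdot D\phi-A\,Du\cdot\phi(x)\big]\,d\nu_s.$$
Apply the Cauchy--Schwarz inequality in the variable $y$.

(5) If $z=0$, take $S=0$. Otherwise let $e=v/|v|-z/|z|$. Take $S$ to be $|z|/|v|$ times the identity if $e=0$, and $|z|/|v|$ times the reflection in the hyperplane orthogonal to $e$ if $e\ne0$. This reflection is symmetric, sends $v/|v|$ to $z/|z|$, and is unchanged when $e$ is replaced by $-e$.
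\end{proof}

\end{document}
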